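\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Per}{Per}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\hfill$\square$\par\medskip}

\begin{document}

\title{The maximal charge of hylomorphic solitons in the Klein-Gordon-Maxwell equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Informally, a \textit{solitary wave} is a lump of energy which a field equation transports without spreading it. When small perturbations cannot destroy the lump, one speaks of a \textit{soliton}. Such a wave is called \textit{hylomorphic} if no state with the same charge has less energy (see \cite{BF09}). The basic examples are the $Q$-\textit{balls} of the nonlinear Klein-Gordon equation (NKG) \cite{Col} and the \textit{charged} $Q$-\textit{balls} of the nonlinear Klein-Gordon-Maxwell equations (NKGM).

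A given amount of charge need not prefer to form a single lump. Two other behaviors compete with it:

\begin{itemize}
\item Dispersion (the charge spreads out in a wave of small amplitude);

\item Fission (the charge is shared among lumps which lie far apart).
\end{itemize}

For (NKG) neither prevails when the charge is large. For (NKGM) the electric repulsion favors both. Benci and Fortunato \cite{BF09} proved that, if the coupling constant $q$ is small, the energy has a minimizer among the radial electrostatic states for the charges in some unspecified open set.

The aim of this paper is to determine which charges admit a minimizer when no symmetry is imposed. For thin wall potentials, such as the usual sextic one, and for $q$ small, we prove that these charges form an interval, except possibly near the lower threshold, and that the interior points of the interval correspond to solitons. The interval ends at a charge $\sigma_{\max}(q)$ where the wave undergoes fission into two asymptotically equal parts, and
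\[
\lim_{q\rightarrow0}q^{2}\sigma_{\max}(q)=20\pi\,\frac{2-2^{2/3}}{2^{2/3}-1}\cdot\frac{\tau}{\rho_{0}}.
\]
Here the surface tension $\tau$ and the charge density $\rho_{0}$ are explicit in terms of the potential (Theorem \ref{main}). The numerical constant comes from the recent solution of Gamow's liquid drop problem by Chodosh and Gianocca \cite{CG}. We also prove that, for smooth potentials, there are no charged $Q$-balls when $q$ is large (Theorem \ref{strong}).

\section{Hylomorphic solitons and admissible charges}

We begin by fixing the terminology. Consider a field equation whose phase space $\mathcal{X}$ is a metric space, and which has two translation invariant integrals of motion, the \textit{energy} $E$ and the \textit{hylenic charge} $H$. Put
\[
e(\sigma)=\inf\{E(\Psi):H(\Psi)=\sigma\},\qquad
\Gamma_{\sigma}=\{\Psi:H(\Psi)=\sigma,\ E(\Psi)=e(\sigma)\}.
\]

\begin{definition}
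\label{defsol}A charge $\sigma>0$ is admissible if $\Gamma_{\sigma}\neq\varnothing$, and then the elements of $\Gamma_{\sigma}$ are called hylomorphic waves. They are called hylomorphic solitons if every sequence with
\begin{equation}
H(\Psi_{n})\rightarrow\sigma,\qquad E(\Psi_{n})\rightarrow e(\sigma)\label{minseq}
\end{equation}
has a subsequence which converges, after translations, to an element of $\Gamma_{\sigma}$.
\end{definition}

\begin{remark}
In the second case $\Gamma_{\sigma}$ is compact up to translations. It is also orbitally stable: a solution which conserves $E$ and $H$, and which starts close enough to $\Gamma_{\sigma}$, remains close to $\Gamma_{\sigma}$ as long as it exists. This is the argument of Cazenave and Lions \cite{CL}, and the notion of soliton is that of \cite{BF11}, \cite{BF14}. We shall not discuss the Cauchy problem.
\end{remark}

\begin{definition}
A splitting of $\sigma>0$ is a decomposition $\sigma=\alpha+\beta$ with $0<\alpha\leq\beta$ and $e(\sigma)=e(\alpha)+e(\beta)$. A charge which has no splitting is called indivisible.
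\end{definition}

\section{An abstract theorem}

We shall use the concentration-compactness principle of Lions \cite{Li} in the following form. Let $Y$ be a Hilbert space on which the translations act unitarily. Let $E,H$ be continuous, translation invariant functionals on $Y$ which vanish at $0$, let $e(\sigma)$ be defined as above, and let $m>0$. The assumptions are these:

\begin{itemize}
\item (H1) $E\geq0$. If $E(z_{n})$ is bounded, so is $z_{n}$. If $E(z_{n})\rightarrow0$, then $z_{n}\rightarrow0$.

\item (H2) If $z_{n}\rightharpoonup z$, then $E(z_{n})=E(z)+E(z_{n}-z)+o(1)$, and the same holds for $H$.

\item (H3) The function $e$ is even and continuous. On $(0,\infty)$ it is positive, nondecreasing and subadditive, and $e(\sigma)\leq m\sigma$.

\item (H4) If $z_{n}$ is bounded and $\limsup\,(E(z_{n})-mH(z_{n}))<0$, then a subsequence has, after translations, a nonzero weak limit.
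\end{itemize}

\begin{theorem}
\label{abs}Assume (H1)--(H4), and let $z_{n}$ satisfy (\ref{minseq}) with $\sigma>0$.

\begin{itemize}
\item (a) If $z_{n}\rightharpoonup z\neq0$, then $\alpha=H(z)\in(0,\sigma]$, $E(z)=e(\alpha)$ and $e(\sigma)=e(\alpha)+e(\sigma-\alpha)$. If $\alpha=\sigma$, the convergence is strong.

\item (b) If $\sigma$ is indivisible, a subsequence of $z_{n}$ converges, after translations, to a minimizer of charge $\sigma$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) By (H2) and the continuity of $e$,
\[
e(\sigma)=E(z)+\lim E(z_{n}-z)\geq e(\alpha)+e(\sigma-\alpha).
\]
If $\alpha\notin[0,\sigma]$, one of $|\alpha|$, $|\sigma-\alpha|$ exceeds $\sigma$ and the other is positive, which contradicts (H3). So $\alpha\in[0,\sigma]$, and subadditivity forces equality. In particular $e(\alpha)=E(z)>0$, whence $\alpha>0$. If $\alpha=\sigma$, then $E(z_{n}-z)\rightarrow0$ and (H1) applies.

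(b) We have $e(\sigma)<2e(\sigma/2)\leq m\sigma$. By (H1) and (H4) we may assume that $z_{n}\rightharpoonup z\neq0$. Since $\sigma$ has no splitting, $\alpha=\sigma$ in (a).
\end{proof}

\section{The Nonlinear Klein-Gordon-Maxwell equations}

\subsection{General features}

The system (NKGM) on $\R\times\R^{3}$, with coupling constant $q>0$, is generated by the Lagrangian density
\[
\tfrac{1}{2}|(\partial_{t}+iq\varphi)\psi|^{2}-\tfrac{1}{2}|(\nabla-iq\mathbf{A})\psi|^{2}+\tfrac{1}{2}|\mathbf{E}|^{2}-\tfrac{1}{2}|\mathbf{B}|^{2}-W(|\psi|),
\]
where $\mathbf{E}=-\partial_{t}\mathbf{A}-\nabla\varphi$ and $\mathbf{B}=\nabla\times\mathbf{A}$. As in \cite{BF11}, we write $\psi=ue^{iS}$ and use the gauge invariant variables
\[
u,\qquad v=\partial_{t}u,\qquad\theta=-(\partial_{t}S+q\varphi)u,\qquad\Theta=(\nabla S-q\mathbf{A})u.
\]
The phase space $\mathcal{X}$ consists of the states $\Psi=(u,v,\theta,\Theta,\mathbf{E},\mathbf{B})\in H^{1}\times(L^{2})^{11}$ with $u\geq0$, $\nabla\cdot\mathbf{E}=q\theta u$ and $\nabla\cdot\mathbf{B}=0$. The charge is $H=\int\theta u$, and the energy is
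\[
E(\Psi)=\frac{1}{2}\int\left(v^{2}+|\nabla u|^{2}+\theta^{2}+|\Theta|^{2}+|\mathbf{E}|^{2}+|\mathbf{B}|^{2}\right)+\int W(u).
\]

The minimization can be reduced to the pair $z=(u,\theta)$ in the space $Y=H^{1}(\R^{3})\times L^{2}(\R^{3})$. We extend $W$ evenly and put
\[
D(f,g)=\iint\frac{f(x)g(y)}{4\pi|x-y|},\quad T(z)=\frac{1}{2}\int|\nabla u|^{2},\quad D_{q}(z)=\frac{q^{2}}{2}D(\theta u,\theta u),
\]
\[
E_{q}(z)=T(z)+\int\left(W(u)+\tfrac{1}{2}\theta^{2}\right)+D_{q}(z).
\]
The quantity $D(f,f)^{1/2}$ is the norm of $f$ in the dual of $\mathcal{D}^{1,2}(\R^{3})$. By the Sobolev inequality,
\begin{equation}
D(f,f)\leq C\|f\|_{6/5}^{2},\qquad D_{q}(z)\leq Cq^{2}\|\theta\|_{2}^{2}\|u\|_{3}^{2}.\label{hls}
\end{equation}
Let $\varphi_{z}\in\mathcal{D}^{1,2}$ solve $-\Delta\varphi_{z}=q\theta u$. The field $\mathbf{E}+\nabla\varphi_{z}$ is divergence free, hence orthogonal to $\nabla\varphi_{z}$, and so
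\begin{equation}
E(\Psi)=E_{q}(z)+\frac{1}{2}\int\left(v^{2}+|\Theta|^{2}+|\mathbf{E}+\nabla\varphi_{z}|^{2}+|\mathbf{B}|^{2}\right).\label{red}
\end{equation}
Changing the signs of $u$ and $\theta$ on $\{u<0\}$ affects neither $E_{q}$ nor $H$. Thus the least energy of the states of charge $\sigma$ is
\[
e_{q}(\sigma)=\inf\{E_{q}(z):z\in Y,\ H(z)=\sigma\},
\]
and we always take minimizers and almost minimizers with $u\geq0$. We denote by $\Sigma_{q}$ the set of the admissible charges.

An \textit{electrostatic standing wave} is a solution with $\psi=u(x)e^{-i\omega t}$, $\mathbf{A}=0$ and $\varphi=\varphi(x)$, where $u\in H^{1}\setminus\{0\}$, $u\geq0$ and $\varphi\in\mathcal{D}^{1,2}$. For these solutions (NKGM) reads
\begin{equation}
-\Delta u+W^{\prime}(u)=(\omega-q\varphi)^{2}u,\qquad-\Delta\varphi=q(\omega-q\varphi)u^{2}.\label{stat}
\end{equation}

\subsection{Statement of the results}

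Let $W\in C^{1}([0,\infty))$, and write $W(s)=\frac{1}{2}m^{2}s^{2}+N(s)$ with $m>0$. We shall refer to the following conditions:

\begin{itemize}
\item (W-i) \textbf{(Positivity)} $W\geq0$.

\item (W-ii) \textbf{(Nondegeneracy)} $N(0)=0$ and $N^{\prime}(s)=o(s)$ as $s\rightarrow0$.

\item (W-iii) \textbf{(Hylomorphy)} $N$ takes a negative value.

\item (W-iv) \textbf{(Growth condition)} $|W^{\prime}(s)|\leq C(s+s^{5})$.

\item (W-v) \textbf{(Thin wall)} The function $2W(s)/s^{2}$ has a positive minimum $\omega_{0}^{2}$, attained at a single point $s_{0}>0$. Moreover $W$ is nondecreasing for large $s$, and $\liminf_{s\rightarrow\infty}2W(s)/s^{2}>\omega_{0}^{2}$.
\end{itemize}

Let us comment on them.

(W-i)--(W-iv) are in force in the rest of the paper. They cover the subcritical potentials of \cite{BF09}, and the truncated potentials to which the other case considered there is reduced. They also allow critical growth.

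(W-v) describes the situation considered by Coleman \cite{Col}, in which a large $Q$-ball is a region where $u\approx s_{0}$, bounded by a wall of finite thickness. The function $U(s)=W(s)-\frac{1}{2}\omega_{0}^{2}s^{2}$ is then a double well potential. We put
\[
\rho_{0}=\omega_{0}s_{0}^{2},\qquad\tau=\int_{0}^{s_{0}}\sqrt{2U(s)}\,ds,\qquad V_{\ast}=5\,\frac{2-2^{2/3}}{2^{2/3}-1}\approx3.51.
\]

Finally, let $\sigma_{0}=\inf\{\sigma>0:e_{0}(\sigma)<m\sigma\}$, and let $B$ be the ball of unit volume centered at the origin. Our main result is the following.

\begin{theorem}
\label{main}Assume (W-i)--(W-v) and fix $a>\sigma_{0}$. There is $q^{\ast}>0$ such that, for $0<q<q^{\ast}$, the number $\sigma_{\max}(q)=\sup\Sigma_{q}$ is finite and the following statements hold.

\begin{itemize}
\item (a) $\Sigma_{q}\cap[a,\infty)=[a,\sigma_{\max}(q)]$. The hylomorphic waves are electrostatic standing waves, and they are solitons if $a\leq\sigma<\sigma_{\max}(q)$.

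\item (b) $\displaystyle\lim_{q\rightarrow0}q^{2}\sigma_{\max}(q)=4\pi V_{\ast}\tau/\rho_{0}$.

\item (c) The charge $\sigma_{\max}(q)$ has a splitting $\alpha+\beta$. For any choice of these splittings, $\alpha/\beta\rightarrow1$ as $q\rightarrow0$.

\item (d) Let $q_{n}\rightarrow0$, and let $(u_{n},\theta_{n})$ be minimizers of $E_{q_{n}}$ of charge $\sigma_{n}$, with $\inf q_{n}^{2}\sigma_{n}>0$. Then, after translations, $u_{n}((\sigma_{n}/\rho_{0})^{1/3}\,\cdot\,)\rightarrow s_{0}\one_{B}$ in $L^{2}$.

\item (e) If in addition $N(s)\geq-Cs^{4}$, then $\Sigma_{q}$ is a compact interval $[\sigma_{\min}(q),\sigma_{\max}(q)]$, and $\sigma_{\min}(q)\rightarrow\sigma_{0}>0$ as $q\rightarrow0$.
\end{itemize}
\end{theorem}

For instance, the whole theorem applies to the sextic potential
\[
W(s)=\tfrac{1}{2}s^{2}\left[\omega_{0}^{2}+(m^{2}-\omega_{0}^{2})(1-s^{2}/s_{0}^{2})^{2}\right],\qquad0<\omega_{0}<m,
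\]
and the limit in (b) is then $\pi V_{\ast}\sqrt{m^{2}/\omega_{0}^{2}-1}$.

The next two results do not need (W-v).

\begin{theorem}
\label{bounded}Assume (W-i)--(W-iv). Then $\sigma_{0}<\infty$, and $\Sigma_{q}\subset(\sigma_{0},\infty)$ for all $q>0$. For every compact interval $J\subset(\sigma_{0},\infty)$ there is $q_{J}>0$ such that, if $0<q<q_{J}$, every $\sigma\in J$ is indivisible and is the charge of a hylomorphic soliton.
\end{theorem}

\begin{theorem}
\label{strong}Assume (W-i)--(W-iv), and that $\kappa=\sup_{s>0}(-N(s)/s^{3})$ is finite, as happens when $W$ is $C^{3}$ near $0$. If $q>3\kappa/(\sqrt{2}\,m)$, there is no electrostatic standing wave. In particular $\Sigma_{q}=\varnothing$.
\end{theorem}

These theorems should be compared with the following earlier results. For (NKG) the admissible charges are those larger than $\sigma_{0}$ (see \cite{BBBM}, \cite{Bo10}). For (NKGM) with $W\geq0$, standing waves were constructed in \cite{BF09}, \cite{Mu}, \cite{MR}. Bonanno \cite{Bo13} studied their dependence on the charge and obtained, for suitable data, waves of arbitrarily large electric charge. Long \cite{Lo} obtained stable waves by perturbation from $q=0$.

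The closest works are \cite{BF11}, \cite{BF14}, where a family of minimizers without symmetry is found for small $q$ and proved to be stable. There one minimizes a penalization of $E/|H|$, so that the charge is an outcome of the construction and is not prescribed. In \cite{BF11} it is also conjectured that no stable charged $Q$-ball exists for strong coupling. Theorem \ref{strong} confirms this when $\kappa<\infty$ (see also Remark \ref{rem}).

In the physics literature a maximal charge was predicted in \cite{LSWW}, by comparing a spherical $Q$-ball with free particles. Heuristically, that mechanism acts at charges of order $q^{-3}$. By Theorem \ref{main}, minimality is already lost through fission at order $q^{-2}$. As far as we know, the interval structure of $\Sigma_{q}$, its boundedness and the size of its upper endpoint had not been established.

\subsection{Existence results for bounded charges}

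We shall repeatedly use the dilations $z^{t}(x)=z(t^{-1/3}x)$, for which $H(z^{t})=tH(z)$ and
\begin{equation}
E_{q}(z^{t})=t^{1/3}T(z)+t\int\left(W(u)+\tfrac{1}{2}\theta^{2}\right)+t^{5/3}D_{q}(z).\label{dil}
\end{equation}
We also need the identity
\begin{equation}
E_{q}(z)-mH(z)=T(z)+\int N(u)+\frac{1}{2}\int(\theta-mu)^{2}+D_{q}(z).\label{bind}
\end{equation}

\begin{lemma}
\label{hyp}For every $q\geq0$, the functionals $E_{q}$ and $H$ satisfy (H1)--(H4).
\end{lemma}

\begin{proof}
(H1) By (W-i) and (W-ii), $s^{2}\leq C(W(s)+s^{6})$. Hence the Sobolev inequality gives $\|z\|_{Y}^{2}\leq C(E_{0}(z)+E_{0}(z)^{3})$.

(H2) The property is clear for the quadratic terms. For $\int W(u)$ it follows from the Brezis-Lieb lemma \cite{BL}, because
\[
|W(r+s)-W(r)|\leq\varepsilon(r^{2}+r^{6})+C_{\varepsilon}(s^{2}+s^{6}).
\]
To treat $D_{q}$, put $z_{n}-z=(w_{n},\vartheta_{n})$, so that
\[
\theta_{n}u_{n}=\theta u+\vartheta_{n}w_{n}+\theta w_{n}+\vartheta_{n}u.
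\]
The sequence $w_{n}$ is bounded in $L^{3}$ and tends to $0$ in $L_{loc}^{3}$. Thus $\theta w_{n}\rightarrow0$ strongly and $\vartheta_{n}w_{n}\rightharpoonup0$ weakly in $L^{6/5}$. Multiplication by $u\in L^{3}$ is compact from $\mathcal{D}^{1,2}$ to $L^{2}$, so by duality $D(\vartheta_{n}u,\vartheta_{n}u)\rightarrow0$. Expanding $D(\theta_{n}u_{n},\theta_{n}u_{n})$ gives the claim.

(H3) The map $\theta\mapsto-\theta$ shows that $e_{q}$ is even, and positivity follows from (H1). By (\ref{dil}), $e_{q}(\sigma)\leq e_{q}(t\sigma)\leq t^{5/3}e_{q}(\sigma)$ for $t\geq1$. This gives monotonicity and continuity on $(0,\infty)$. Pairs with compact support are dense in $\{H=\sigma\}$, and placing two of them far apart gives subadditivity.

Next take $\zeta\in C_{0}^{\infty}$ with $m\int\zeta^{2}=\sigma$, and put $u=\lambda^{3/2}\zeta(\lambda x)$, $\theta=mu$. The right side of (\ref{bind}) tends to $0$ as $\lambda\rightarrow0$. Hence $e_{q}(\sigma)\leq m\sigma$, which also gives continuity at $0$.

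(H4) By (W-i) and (W-ii), $N(s)\geq-\varepsilon s^{2}-C_{\varepsilon}|s|^{3}$. So (\ref{bind}) shows that $\liminf\|u_{n}\|_{3}>0$. We conclude by the lemma of Lions \cite{Li}: a bounded sequence in $H^{1}(\R^{3})$ which does not tend to $0$ in $L^{r}$, for some $2<r<6$, has a subsequence of translates with a nonzero weak limit.
\end{proof}

\begin{lemma}
\label{EL}A minimizer of charge $\sigma>0$ is an electrostatic standing wave, with $\theta=(\omega-q\varphi)u$ and $0\leq q\varphi\leq\omega$. In particular $\theta u\geq0$. If $\sigma$ is indivisible, then $\sigma\in\Sigma_{q}$ and $\Gamma_{\sigma}$ consists of solitons.
\end{lemma}

\begin{proof}
The functional $E_{q}$ is $C^{1}$ by (W-iv), and $H^{\prime}(z)\neq0$. So, with $\varphi=\varphi_{z}$, there is a multiplier $\omega$ such that
\[
\theta+q\varphi u=\omega u,\qquad-\Delta u+W^{\prime}(u)+q\varphi\theta=\omega\theta.
\]
This gives (\ref{stat}), and $\omega\sigma=\int\theta^{2}+\int|\nabla\varphi|^{2}>0$. Testing the second equation in (\ref{stat}) with $\varphi_{-}$ and with $(q\varphi-\omega)_{+}$, we find that both functions vanish.

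Now let $\sigma$ be indivisible and let $\Psi_{n}$ satisfy (\ref{minseq}). Since $E_{q}(z_{n})\geq e_{q}(H(z_{n}))\rightarrow e_{q}(\sigma)$, the integral in (\ref{red}) tends to $0$ and $E_{q}(z_{n})\rightarrow e_{q}(\sigma)$. The conclusion follows from Theorem \ref{abs}(b) and the continuity of $z\mapsto\nabla\varphi_{z}\in L^{2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
Choose $s$ with $N(s)<0$. Let $u=s$ for $|x|\leq R$, let $u$ decrease linearly to $0$ for $R\leq|x|\leq R+1$, and let $\theta=mu$. By (\ref{bind}), $E_{0}-mH=\frac{4\pi}{3}N(s)R^{3}+O(R^{2})$. Hence $\sigma_{0}<\infty$.

Put $\Lambda(\sigma)=e_{0}(\sigma)/\sigma\leq m$. If $z$ is a minimizer of charge $\sigma$ and $q>0$, then $E_{0}(z)<E_{q}(z)\leq m\sigma$. So $\Lambda(\sigma)<m$ and, by continuity, $\sigma>\sigma_{0}$.

By (\ref{dil}), $E_{0}(z^{t})=tE_{0}(z)-(t-t^{1/3})T(z)$. Therefore $\Lambda$ is nonincreasing, and $\Lambda<m$ on $(\sigma_{0},\infty)$. If $\Lambda(\sigma)<m$, then along a minimizing sequence $\|u\|_{3}$ stays away from $0$, as in the proof of (H4). Since $\|u\|_{3}^{2}\leq C\|u\|_{2}\|\nabla u\|_{2}$, so does $T$, and hence $\Lambda(2\sigma)<\Lambda(\sigma)$. It follows that $\Lambda(\sigma/2)>\Lambda(\sigma)$ for every $\sigma>\sigma_{0}$, whether or not $\Lambda(\sigma/2)=m$. Thus
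\[
\gamma:=\min_{\sigma\in J}\left(\Lambda(\sigma/2)-\Lambda(\sigma)\right)>0.
\]

Below, $C$ depends on $J$ and $W$ only. For charges not exceeding $\max J$, almost minimizers are bounded in $Y$, uniformly in $q\geq0$. By (\ref{hls}) they satisfy $D_{q}\leq Cq^{2}$, and $e_{0}\leq e_{q}\leq e_{0}+Cq^{2}$. Suppose that $\sigma\in J$ has a splitting $\alpha+\beta$. Dilating almost minimizers of charge $\beta$ by $t=\sigma/\beta\in(1,2]$, we get
\[
\frac{\beta}{\sigma}e_{q}(\sigma)\leq e_{q}(\beta)+(t^{2/3}-1)Cq^{2}\leq e_{q}(\beta)+Cq^{2}\alpha.
\]
Since $e_{q}(\alpha)=e_{q}(\sigma)-e_{q}(\beta)$ and $\alpha\leq\sigma/2$, this yields
\[
\Lambda(\sigma/2)\leq\Lambda(\alpha)\leq\frac{e_{q}(\alpha)}{\alpha}\leq\frac{e_{q}(\sigma)}{\sigma}+Cq^{2}\leq\Lambda(\sigma)+Cq^{2}.
\]
This is impossible when $Cq^{2}<\gamma$. Lemma \ref{EL} completes the proof.
\end{proof}

\section{Large charged $Q$-balls}

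In this section (W-v) is assumed as well.

\subsection{The liquid drop model}

For a set $\Omega\subset\R^{3}$ let $\Per\Omega$ be its perimeter, and put
\[
I(\Omega)=\frac{1}{2}\iint_{\Omega\times\Omega}\frac{dx\,dy}{|x-y|},\qquad
g(V)=\inf_{|\Omega|=1}\left(\Per\Omega+V\,I(\Omega)\right).
\]
For $V>0$, the substitution $\Omega\mapsto V^{1/3}\Omega$ turns this into Gamow's problem of minimizing $\Per+I$ at volume $V$. We have $\Per B=p:=(36\pi)^{1/3}$ and $I(B)=p/5$. We shall use the following result, which is Theorem 1.1 of the preprint \cite{CG}. The existence of a minimizer for $V\leq V_{\ast}$ is due to Frank and Nam \cite{FN}.

\begin{theorem}[Chodosh and Gianocca]
\label{drop}If $0<V\leq V_{\ast}$, the minimizers for $g(V)$ are exactly the translates of $B$. If $V>V_{\ast}$, there is no minimizer.
\end{theorem}

Together with the isoperimetric inequality for $V=0$, this gives
\begin{equation}
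g(V)=p\,(1+V/5)\qquad\text{for }0\leq V\leq V_{\ast}.\label{gV}
\end{equation}

We shall see that $g$ governs the energy of large $Q$-balls. This fact alone does not prove Theorem \ref{main}, because convergence of the energies detects neither the loss of a small fraction of the charge nor the weak interaction between distant lumps. These two points are settled in Lemma \ref{half} and Proposition \ref{compact}.

\subsection{The thin wall limit}

We subtract the bulk energy, setting
\[
G_{q}=E_{q}-\omega_{0}H=T+P+D_{q},\qquad P(z)=\int\left(U(u)+\tfrac{1}{2}(\theta-\omega_{0}u)^{2}\right),
\]
and $f_{q}(\sigma)=e_{q}(\sigma)-\omega_{0}\sigma$. The three terms of $G_{q}$ are nonnegative, and
\begin{equation}
G_{q}(z^{t})=t^{1/3}T(z)+tP(z)+t^{5/3}D_{q}(z).\label{dilG}
\end{equation}
By (W-iii), $\omega_{0}<m$. So, by (W-ii) and (W-v), for every $\delta>0$ there is $c_{\delta}>0$ such that
\begin{equation}
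U(s)\geq c_{\delta}s^{2}\qquad\text{if }s\geq0,\ |s-s_{0}|\geq\delta.\label{well}
\end{equation}
For $u\geq0$, the coarea formula and the Schwarz inequality give
\begin{equation}
\int_{0}^{\infty}\sqrt{2U(s)}\,\Per\{u>s\}\,ds=\int\sqrt{2U(u)}\,|\nabla u|\leq2\sqrt{T(z)P(z)}.\label{MM}
\end{equation}
The next three statements follow the Modica-Mortola method \cite{Mo}. Liquid drop limits of other diffuse energies were obtained in \cite{CP}, \cite{AAB}.

\begin{lemma}
\label{rough}If $u\geq0$ and $G=G_{q}(z)$, then
\begin{equation}
|\{u>s_{0}/2\}|\leq CG^{3/2},\qquad\int u^{2}\leq C(G+G^{3/2}).\label{meas}
\end{equation}
Moreover $f_{q}(\sigma)\geq c\min(\sigma,\sigma^{2/3})$ for all $\sigma>0$. The constants $c,C>0$ depend only on $W$.
\end{lemma}

\begin{proof}
For the first bound, apply the isoperimetric inequality in (\ref{MM}) to the levels $s<s_{0}/2$. For the second, use (\ref{well}) where $|u-s_{0}|\geq s_{0}/2$, and the first bound elsewhere. Finally, $H(z)\leq(\omega_{0}+\frac{1}{2})\int u^{2}+P(z)\leq C(G+G^{3/2})$.
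\end{proof}

We call $(q_{n},\sigma_{n})$ a \textit{thin wall sequence with parameter} $V\in[0,\infty)$ if
\[
\sigma_{n}\rightarrow\infty,\qquad V_{n}:=\frac{\rho_{0}q_{n}^{2}\sigma_{n}}{4\pi\tau}\rightarrow V.
\]
For such a sequence we put $L_{n}=(\sigma_{n}/\rho_{0})^{1/3}$. Given $z_{n}=(u_{n},\theta_{n})$ with $u_{n}\geq0$ and $H(z_{n})=\sigma_{n}$, we write
\[
\tilde{u}_{n}(x)=u_{n}(L_{n}x),\qquad\tilde{\theta}_{n}(x)=\theta_{n}(L_{n}x),\qquad\tilde{\rho}_{n}=\tilde{\theta}_{n}\tilde{u}_{n}.
\]
We denote by $\hat{G}_{n},\hat{T}_{n},\hat{P}_{n},\hat{D}_{n}$ the values of $G_{q_{n}},T,P,D_{q_{n}}$ at $z_{n}$, divided by $\tau L_{n}^{2}$.

\begin{lemma}
\label{sets}If $\hat{G}_{n}$ is bounded, there are sets $\Omega_{n}$ with $|\Omega_{n}|\rightarrow1$ such that
\begin{equation}
\|\tilde{u}_{n}-s_{0}\one_{\Omega_{n}}\|_{2}+\|\tilde{\rho}_{n}-\rho_{0}\one_{\Omega_{n}}\|_{1}+\|W(\tilde{u}_{n})-W(s_{0})\one_{\Omega_{n}}\|_{1}\rightarrow0,\label{close}
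\end{equation}
\begin{equation}
\Per\Omega_{n}\leq2(\hat{T}_{n}\hat{P}_{n})^{1/2}+o(1),\qquad\hat{D}_{n}=V\,I(\Omega_{n})+o(1).\label{low}
\end{equation}
\end{lemma}

\begin{proof}
By scaling,
\begin{equation}
\int U(\tilde{u}_{n})+\int(\tilde{\theta}_{n}-\omega_{0}\tilde{u}_{n})^{2}\leq\frac{C}{L_{n}},\qquad\int|\nabla\tilde{u}_{n}|^{2}\leq CL_{n}.\label{sc}
\end{equation}
By (\ref{meas}), $\|\tilde{u}_{n}\|_{2}$ and $|\{\tilde{u}_{n}>s_{0}/2\}|$ are bounded. By (\ref{well}) and (\ref{sc}), the function $w_{n}=(\tilde{u}_{n}-2s_{0})_{+}$ satisfies $\|w_{n}\|_{3}^{2}\leq C\|w_{n}\|_{2}\|\nabla w_{n}\|_{2}\leq C$. Hence $\tilde{u}_{n}$ is bounded in $L^{3}$ too.

Let $0<\delta<s_{0}/2$ and $\tau_{\delta}=\int_{\delta}^{s_{0}-\delta}\sqrt{2U}$. By (\ref{MM}) there is a level $s\in(\delta,s_{0}-\delta)$ such that $\Omega_{n}=\{\tilde{u}_{n}>s\}$ satisfies
\[
\tau_{\delta}\Per\Omega_{n}\leq2\tau(\hat{T}_{n}\hat{P}_{n})^{1/2}.
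\]
The points where $|\tilde{u}_{n}-s_{0}|<\delta$ belong to $\Omega_{n}$ and form a set of bounded measure. At the other points we use $|\tilde{u}_{n}-s_{0}\one_{\Omega_{n}}|\leq(1+s_{0}/\delta)\tilde{u}_{n}$ and (\ref{well}). We obtain
\[
\|\tilde{u}_{n}-s_{0}\one_{\Omega_{n}}\|_{2}^{2}\leq C\delta^{2}+C_{\delta}/L_{n}.
\]
Now let $\delta=\delta_{n}\rightarrow0$ so slowly that the right side tends to $0$. Since $\tau_{\delta_{n}}\rightarrow\tau$, the perimeter bound follows. Moreover $|\Omega_{n}|$ is bounded, and $\tilde{\theta}_{n}-\omega_{0}s_{0}\one_{\Omega_{n}}\rightarrow0$ in $L^{2}$ by (\ref{sc}). In the identity
\[
\tilde{\rho}_{n}-\rho_{0}\one_{\Omega_{n}}=(\tilde{\theta}_{n}-\omega_{0}s_{0}\one_{\Omega_{n}})\tilde{u}_{n}+\omega_{0}s_{0}\one_{\Omega_{n}}(\tilde{u}_{n}-s_{0}\one_{\Omega_{n}})
\]
each product has one factor which tends to $0$ in $L^{2}$ and one which is bounded in $L^{2}\cap L^{3}$. So the left side tends to $0$ in $L^{1}\cap L^{6/5}$. Since $\int\tilde{\rho}_{n}=\rho_{0}$, we get $|\Omega_{n}|\rightarrow1$. By (\ref{hls}),
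\[
\hat{D}_{n}=2\pi V_{n}\rho_{0}^{-2}D(\tilde{\rho}_{n},\tilde{\rho}_{n})=V\,I(\Omega_{n})+o(1).
\]
The assertion on $W(\tilde{u}_{n})=U(\tilde{u}_{n})+\frac{1}{2}\omega_{0}^{2}\tilde{u}_{n}^{2}$ follows from (\ref{sc}) and the $L^{2}$ estimate.
\end{proof}

\begin{proposition}
\label{limit}Along a thin wall sequence, $f_{q_{n}}(\sigma_{n})/(\tau L_{n}^{2})\rightarrow g(V)$. If $\hat{G}_{n}\rightarrow g(V)$, then
\[
\hat{T}_{n}-\hat{P}_{n}\rightarrow0,\qquad\Per\Omega_{n}+V\,I(\Omega_{n})\rightarrow g(V).
\]
If in addition $V\leq V_{\ast}$, then $\limsup\hat{D}_{n}\leq pV/5$.
\end{proposition}

\begin{proof}
Let $\Omega$ be a smooth bounded open set of unit volume, and let $\varepsilon>0$. Let $k$ solve $k^{\prime}=-\sqrt{2U(k)+\varepsilon}$, $k(0)=s_{0}$, up to the finite point $\ell$ where it vanishes, and put $k=0$ beyond $\ell$. Then
\[
\int_{0}^{\ell}\left(\tfrac{1}{2}k^{\prime2}+U(k)\right)\leq\int_{0}^{\ell}k^{\prime2}=\int_{0}^{s_{0}}\sqrt{2U+\varepsilon}=:\tau^{\varepsilon}.
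\]
Take $u=k(\operatorname{dist}(x,L_{n}\Omega))$ and $\theta=\omega_{0}u$. The level sets of the distance between $0$ and $\ell$ have area $L_{n}^{2}(\Per\Omega+o(1))$, uniformly. Therefore
\[
G_{q_{n}}(u,\theta)\leq L_{n}^{2}\left(\tau^{\varepsilon}\Per\Omega+\tau V\,I(\Omega)+o(1)\right).
\]
The charge of this pair is at least $\sigma_{n}$, and by (\ref{dilG}) a dilation with $t\leq1$ does not increase $G_{q_{n}}$. So the same bound holds for $f_{q_{n}}(\sigma_{n})$. Sets of finite volume and perimeter can be approximated, in $L^{1}$ and in perimeter, by smooth bounded sets (see \cite[Ch.~13]{Ma}), and $I$ is continuous under $L^{1}$ convergence by (\ref{hls}). Letting $\varepsilon\rightarrow0$, we get $\limsup f_{q_{n}}(\sigma_{n})/(\tau L_{n}^{2})\leq g(V)$.

Conversely, let $\hat{G}_{n}$ be bounded. Rescaling $\Omega_{n}$ to unit volume and using (\ref{low}), we find
\[
g(V)-o(1)\leq\Per\Omega_{n}+V\,I(\Omega_{n})\leq\hat{G}_{n}-\left(\hat{T}_{n}^{1/2}-\hat{P}_{n}^{1/2}\right)^{2}+o(1).
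\]
This proves the lower bound and the two limits. The last assertion follows from (\ref{gV}), (\ref{low}) and the isoperimetric bound $\Per\Omega_{n}\geq p-o(1)$.
\end{proof}

\begin{lemma}
\label{half}Let $(q_{n},\sigma_{n})$ be a thin wall sequence with parameter $V\leq V_{\ast}$, and suppose that $\sigma_{n}=\alpha_{n}+\beta_{n}$ is a splitting for $e_{q_{n}}$. Then $V=V_{\ast}$ and $\alpha_{n}/\sigma_{n}\rightarrow1/2$.
\end{lemma}

\begin{proof}
Write $f=f_{q_{n}}$. By (\ref{dilG}), $f(\beta_{n})\geq(\beta_{n}/\sigma_{n})^{5/3}f(\sigma_{n})$. By Lemma \ref{rough} and Proposition \ref{limit},
\[
c\min(\alpha_{n},\alpha_{n}^{2/3})\leq f(\alpha_{n})=f(\sigma_{n})-f(\beta_{n})\leq\frac{5\alpha_{n}}{3\sigma_{n}}f(\sigma_{n})\leq C\alpha_{n}\sigma_{n}^{-1/3}.
\]
Thus $\min(1,\alpha_{n}^{-1/3})\leq C\sigma_{n}^{-1/3}$. Since $\sigma_{n}\rightarrow\infty$, the ratio $\alpha_{n}/\sigma_{n}$ stays away from $0$.

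Let $\lambda\in(0,1/2]$ be one of its limit points, and let $\mu=1-\lambda$. Along a subsequence, $(q_{n},\alpha_{n})$ and $(q_{n},\beta_{n})$ are thin wall sequences with parameters $\lambda V$ and $\mu V$. So Proposition \ref{limit} gives
\[
g(V)=\lambda^{2/3}g(\lambda V)+\mu^{2/3}g(\mu V).
\]
By (\ref{gV}) this means that
\begin{equation}
V=5\,\frac{\lambda^{2/3}+\mu^{2/3}-1}{1-\lambda^{5/3}-\mu^{5/3}}.\label{ratio}
\end{equation}
The right side is at least $V_{\ast}$, with equality only for $\lambda=1/2$ (see the Appendix).
\end{proof}

\subsection{Compactness of the minimizers}

The next lemma adapts the slicing argument of Frank, Killip and Nam \cite{FKN}; for a version with smooth cut-offs see \cite{FNV}.

\begin{lemma}
\label{cut}Let $z$ be a minimizer of charge $\sigma>0$, and let $\rho=\theta u$. For every unit vector $\nu$ and every $h\in\R$,
\begin{equation}
q^{2}\iint_{x\cdot\nu<h<y\cdot\nu}\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy\leq C\int_{|x\cdot\nu-h|<1/2}W(u)\,dx.\label{slice}
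\end{equation}
Moreover $q^{2}\sigma\leq C$. The constants depend only on $W$.
\end{lemma}

\begin{proof}
By (W-v), $s^{2}\leq CW(s)$. We also have $W(r)\leq CW(s)$ for $0\leq r\leq s$. Indeed, for large $r$ this follows from monotonicity, and for bounded $r$ from $W(r)\leq Cr^{2}$.

Let $\xi$ be equal to $0$ on $(-\infty,-\frac{1}{2}]$, equal to $\frac{\pi}{2}$ on $[\frac{1}{2},\infty)$, and affine in between. Put $\chi=\cos\xi(x\cdot\nu-h)$ and $\eta=\sin\xi(x\cdot\nu-h)$. By Lemma \ref{EL}, $\rho\geq0$. So $\chi z$ and $\eta z$ have nonnegative charges with sum $\sigma$, and subadditivity gives
\begin{align*}
0&\leq E_{q}(\chi z)+E_{q}(\eta z)-E_{q}(z)\\
&=\int_{|x\cdot\nu-h|<1/2}\left(\frac{\pi^{2}}{8}u^{2}+W(\chi u)+W(\eta u)-W(u)\right)-q^{2}D(\chi^{2}\rho,\eta^{2}\rho).
\end{align*}
Since $\chi^{2}\geq\frac{1}{2}$ for $x\cdot\nu<h$ and $\eta^{2}\geq\frac{1}{2}$ for $x\cdot\nu>h$, we get (\ref{slice}).

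Now integrate (\ref{slice}) in $h$ and average over $\nu$. The average of $(\nu\cdot(y-x))_{+}$ is $|x-y|/4$. Hence $q^{2}\sigma^{2}/4\leq C\int W(u)\leq Cm\sigma$.
\end{proof}

To reach the sharp constant, we integrate (\ref{slice}) only over planes which meet almost no charge.

\begin{proposition}
\label{compact}Let $(q_{n},\sigma_{n})$ be a thin wall sequence with parameter $V>0$, and let $z_{n}$ be minimizers. Then $V\leq V_{\ast}$ and $\hat{D}_{n}\rightarrow pV/5$. After translations, $\tilde{u}_{n}\rightarrow s_{0}\one_{B}$ in $L^{2}$ and $\tilde{\rho}_{n}\rightarrow\rho_{0}\one_{B}$ in $L^{1}$.
\end{proposition}

\begin{proof}
It suffices to show that every subsequence has a further subsequence with these properties. By Proposition \ref{limit}, $\hat{G}_{n}\rightarrow g(V)$; let $\Omega_{n}$ be the sets of Lemma \ref{sets}. Since $q_{n}^{2}L_{n}^{3}$ has a positive limit, (\ref{slice}) becomes, after scaling,
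\begin{equation}
\iint_{x\cdot\nu<h<y\cdot\nu}\frac{\tilde{\rho}_{n}(x)\tilde{\rho}_{n}(y)}{|x-y|}\leq CL_{n}\int_{|x\cdot\nu-h|<1/(2L_{n})}W(\tilde{u}_{n}).\label{slice2}
\end{equation}

Divide $\R^{3}$ into unit cubes $Q$. Call $Q$ $\varepsilon$-\textit{heavy} if $|\Omega_{n}\cap Q|\geq\varepsilon$, and let $K_{n}^{\varepsilon}$ be the union of these cubes. For large $n$ there are at most $2/\varepsilon$ of them. The embedding $BV(Q)\subset L^{3/2}(Q)$ gives
\[
\sum_{Q}|\Omega_{n}\cap Q|^{2/3}\leq C(\Per\Omega_{n}+|\Omega_{n}|)\leq C
\]
(compare \cite{FL}). Consequently
\begin{equation}
|\Omega_{n}\setminus K_{n}^{\varepsilon}|\leq C\varepsilon^{1/3}.\label{light}
\end{equation}

We claim that, for each $\varepsilon$, the diameter of $K_{n}^{\varepsilon}$ is bounded in $n$. Otherwise, along a subsequence, there are $\varepsilon$-heavy cubes $Q_{n},Q_{n}^{\prime}$ whose centers are, after a translation, $0$ and $d_{n}\nu_{n}$, with $|\nu_{n}|=1$ and $d_{n}\rightarrow\infty$. Fix $\delta>0$. Let $J_{n}$ be the set of those $h\in(d_{n}/3,2d_{n}/3)$ for which the slab $|x\cdot\nu_{n}-h|<1$ does not meet $K_{n}^{\delta}$. For large $n$,
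\[
|J_{n}|\geq d_{n}/3-C/\delta\geq d_{n}/4.
\]
Take $\nu=\nu_{n}$ and $h\in J_{n}$ in (\ref{slice2}). By (\ref{close}), the set $Q_{n}\times Q_{n}^{\prime}$ contributes at least $(\rho_{0}\varepsilon/2)^{2}/(2d_{n})$ to the left side when $n$ is large. Integrating over $J_{n}$, and using (\ref{close}) and (\ref{light}), we obtain
\[
\frac{\rho_{0}^{2}\varepsilon^{2}}{32}\leq C\int_{\R^{3}\setminus K_{n}^{\delta}}W(\tilde{u}_{n})\leq C\delta^{1/3}+o(1).
\]
Here $C$ does not depend on $\delta$, so this is false for $\delta$ small. The claim is proved.

By (\ref{light}) there is $\varepsilon_{0}>0$ such that $K_{n}^{\varepsilon_{0}}\neq\varnothing$ for large $n$. We translate so that this set contains the origin. For each $\varepsilon<\varepsilon_{0}$ the sets $K_{n}^{\varepsilon}\supset K_{n}^{\varepsilon_{0}}$ then lie in a fixed ball. By (\ref{light}) and compactness in $BV$, a subsequence of $\Omega_{n}$ converges in $L^{1}(\R^{3})$ to a set $\Omega$ of unit volume.

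By Proposition \ref{limit} and the lower semicontinuity of the perimeter, $\Omega$ is a minimizer for $g(V)$. Theorem \ref{drop} shows that $V\leq V_{\ast}$ and that $\Omega$ is a ball. The remaining assertions follow from (\ref{close}) and (\ref{low}).
\end{proof}

\subsection{The maximal charge}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{main}]
\textit{Step 1: statements (b) and (d).} By Lemma \ref{cut}, $q^{2}\sigma_{\max}(q)\leq C$. Hence Proposition \ref{compact}, applied along subsequences, gives (d) and
\[
\limsup_{q\rightarrow0}q^{2}\sigma_{\max}(q)\leq4\pi V_{\ast}\tau/\rho_{0}.
\]
If $0<V<V_{\ast}$, the charge $4\pi V\tau/(\rho_{0}q^{2})$ is indivisible for small $q$, by Lemma \ref{half}. So it is admissible, by Lemma \ref{EL}. This proves (b).

\medskip

\textit{Step 2: for small $q$, every charge in $[a,\sigma_{\max}(q))$ is indivisible.} Suppose that this is false. Then there are $q_{n}\rightarrow0$ and $a\leq\sigma_{n}^{\prime}<\sigma_{n}$ such that $\sigma_{n}\in\Sigma_{q_{n}}$, while $\sigma_{n}^{\prime}$ has a splitting $\alpha_{n}+\beta_{n}$. By Theorem \ref{bounded}, $\sigma_{n}^{\prime}\rightarrow\infty$. By (b), a subsequence of $(q_{n},\sigma_{n}^{\prime})$ is a thin wall sequence with parameter at most $V_{\ast}$. By Lemma \ref{half}, the parameter equals $V_{\ast}$ and $\alpha_{n}/\sigma_{n}^{\prime}\rightarrow1/2$. Using (b) again, we see that
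\[
t_{n}:=\sigma_{n}/\sigma_{n}^{\prime}\rightarrow1,\qquad t_{n}>1.
\]

We now compare the rates at which one lump and two lumps gain energy under dilation. Write $G=G_{q_{n}}$ and $f=f_{q_{n}}$. By (\ref{dilG}), for $t$ near $1$,
\[
G(z^{t})=G(z)+(t-1)R(z)+O\left((t-1)^{2}G(z)\right),
\]
where
\[
R=\tfrac{1}{3}T+P+\tfrac{5}{3}D_{q_{n}}=\tfrac{2}{3}G+D_{q_{n}}+\tfrac{1}{3}(P-T).
\]
Let $z_{n}$ be a minimizer of charge $\sigma_{n}$. Let $y_{n},y_{n}^{\prime}\in Y$ have charges $\alpha_{n},\beta_{n}$, and energies within $t_{n}-1$ of the respective infima. We dilate $y_{n},y_{n}^{\prime}$ by $t_{n}$ and $z_{n}$ by $1/t_{n}$. Since $f$ is subadditive and $f(\sigma_{n}^{\prime})=f(\alpha_{n})+f(\beta_{n})$, we get
\begin{align*}
f(\sigma_{n})&\leq f(\sigma_{n}^{\prime})+(t_{n}-1)\left(R(y_{n})+R(y_{n}^{\prime})+o(L_{n}^{2})\right),\\
f(\sigma_{n}^{\prime})&\leq f(\sigma_{n})-(t_{n}-1)\left(R(z_{n})+o(L_{n}^{2})\right).
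\end{align*}
Adding these inequalities and dividing by $t_{n}-1$, we find
\begin{equation}
R(z_{n})\leq R(y_{n})+R(y_{n}^{\prime})+o(L_{n}^{2}).\label{RR}
\end{equation}

By Proposition \ref{limit}, $P-T=o(L_{n}^{2})$ along each of the three sequences. By the same proposition, $G(z_{n})$ and $G(y_{n})+G(y_{n}^{\prime})=f(\sigma_{n}^{\prime})+o(1)$ are both equal to $\tau L_{n}^{2}(g(V_{\ast})+o(1))$. So (\ref{RR}) reduces to
\[
D_{q_{n}}(z_{n})\leq D_{q_{n}}(y_{n})+D_{q_{n}}(y_{n}^{\prime})+o(L_{n}^{2}).
\]
We divide by $\tau L_{n}^{2}$. On the left we use Proposition \ref{compact}. On the right we use the last assertion of Proposition \ref{limit}, with parameter $V_{\ast}/2$ and length scale asymptotic to $2^{-1/3}L_{n}$. The result is
\[
\frac{pV_{\ast}}{5}\leq2\cdot2^{-2/3}\,\frac{pV_{\ast}}{10}=2^{-2/3}\,\frac{pV_{\ast}}{5},
\]
which is absurd.

\medskip

\textit{Step 3: the upper endpoint.} Write $\bar{\sigma}=\sigma_{\max}(q)$. If $q_{n}\rightarrow0$ and $|\sigma_{n}-\sigma_{\max}(q_{n})|\leq1$, then $(q_{n},\sigma_{n})$ is a thin wall sequence with parameter $V_{\ast}$, by (b). Hence Lemma \ref{half} and Proposition \ref{compact} show that, for all small $q$:

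\begin{itemize}
\item (i) every splitting of a charge $\sigma\in[\bar{\sigma},\bar{\sigma}+1]$ has $\alpha\geq\sigma/3$;

\item (ii) every minimizer with charge in $[\bar{\sigma}-1,\bar{\sigma}]$ has at least three quarters of its charge in some ball of radius $(\bar{\sigma}/\rho_{0})^{1/3}$.
\end{itemize}

Fix such a $q$. Take minimizers $z_{k}$ whose charges tend to $\bar{\sigma}$, translated so that the balls in (ii) are centered at $0$. A subsequence converges weakly to some $z=(u,\theta)$. Then $\theta_{k}u_{k}\rightharpoonup\theta u$ in $L_{loc}^{1}$, so $\theta u\geq0$ and $H(z)\geq3\bar{\sigma}/4$. If $H(z)\neq\bar{\sigma}$, Theorem \ref{abs}(a) would give a splitting which violates (i). So $z$ is a minimizer of charge $\bar{\sigma}$. Together with Step 2 and Lemma \ref{EL}, this proves (a).

The charges $\sigma\in(\bar{\sigma},\bar{\sigma}+1]$ are not admissible, so each of them has a splitting. Letting $\sigma\downarrow\bar{\sigma}$, and using (i) and the continuity of $e_{q}$, we obtain a splitting of $\bar{\sigma}$. The rest of (c) follows from Lemma \ref{half}.

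\medskip

\textit{Step 4: the lower endpoint.} Assume that $N(s)\geq-Cs^{4}$, and put
\[
Z_{q}=\{z\in Y:0<H(z)\leq a,\ E_{q}(z)\leq mH(z)\},\qquad\sigma_{\min}(q)=\inf_{Z_{q}}H.
\]
The set $Z_{q}$ contains all the minimizers with charge in $(0,a]$. So no charge below $\sigma_{\min}(q)$ is admissible, and Theorem \ref{bounded} gives $\limsup_{q\rightarrow0}\sigma_{\min}(q)\leq\sigma_{0}<a$.

The set $Z_{q}$ is bounded in $Y$, uniformly in $q$. By (\ref{bind}), its elements satisfy
\[
0<T(z)\leq C\|u\|_{4}^{4}\leq C\|u\|_{2}\|u\|_{6}^{3}\leq CT(z)^{3/2}.
\]
Therefore $T(z)$, $\|u\|_{4}$ and $H(z)\geq T(z)/m$ are bounded below on $Z_{q}$ by a constant $c>0$ independent of $q$. On the other hand, $D_{q}(z)\leq Cq^{2}$. For small $q$, $z\in Z_{q}$ and $1<t\leq a/c$, formula (\ref{dil}) gives
\begin{align}
\frac{E_{q}(z^{t})}{t}&=E_{q}(z)-(1-t^{-2/3})\left(T(z)-t^{2/3}D_{q}(z)\right)\nonumber\\
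&\leq E_{q}(z)-\frac{c}{2}(1-t^{-2/3}).\label{decr}
\end{align}

By definition and continuity, $e_{q}(\sigma)=m\sigma$ on $(0,\sigma_{\min}]$. By (\ref{decr}), $e_{q}(\sigma)<m\sigma$ on $(\sigma_{\min},a]$. For the latter charges, minimizing sequences eventually lie in $Z_{q}$, so (\ref{decr}) also shows that $e_{q}(\sigma)/\sigma$ is strictly decreasing on $[\sigma_{\min},a]$. Thus, if $\sigma\in(\sigma_{\min},a]$, we have $e_{q}(\alpha)>\alpha e_{q}(\sigma)/\sigma$ for all $0<\alpha<\sigma$. Hence $\sigma$ is indivisible, and so admissible. In particular $\sigma_{\min}(q)\geq\sigma_{0}$ by Theorem \ref{bounded}, and therefore $\sigma_{\min}(q)\rightarrow\sigma_{0}\geq c$.

Finally, take minimizers whose charges decrease to $\sigma_{\min}$. They satisfy $\|u\|_{4}\geq c$, so a subsequence of translates has a nonzero weak limit. By Theorem \ref{abs}(a), this limit is a minimizer with charge in $(0,\sigma_{\min}]$. That charge can only be $\sigma_{\min}$, and (e) is proved.
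\end{proof}

\section{Nonexistence for strong coupling}

Here we combine the Pohozaev identity with the device of testing the Poisson equation against $u$. The latter is familiar from the Schr\"{o}dinger-Poisson system (see \cite{Ru}).

\begin{proof}[Proof of Theorem \ref{strong}]
Let $(u,\varphi,\omega)$ be an electrostatic standing wave. Changing the signs of $\omega$ and $\varphi$ if necessary, we may assume that $\omega\geq0$. As in Lemma \ref{EL}, the function $w=\omega-q\varphi$ satisfies $0\leq w\leq\omega$. By (W-iv), the Brezis-Kato theorem \cite{BK} and elliptic regularity, $u,\varphi\in W_{loc}^{2,r}$ for all $r<\infty$. By the strong maximum principle, $u>0$.

We first show that $\omega\leq m$. Testing the first equation in (\ref{stat}) with $\zeta^{2}/u$, where $\zeta\in C_{0}^{\infty}$, we get
\[
\int|\nabla\zeta|^{2}+\int\left(W^{\prime}(u)/u-w^{2}\right)\zeta^{2}\geq0.
\]
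We have $|W^{\prime}(u)/u-m^{2}|\leq\varepsilon+C_{\varepsilon}u^{4}$ and $|w^{2}-\omega^{2}|\leq2\omega q\varphi$, with $u,\varphi\in L^{6}$. Translating $\zeta$ to infinity, we obtain $\int|\nabla\zeta|^{2}+(m^{2}-\omega^{2})\int\zeta^{2}\geq0$ for every $\zeta$. Hence $\omega\leq m$.

The Pohozaev identity for (\ref{stat}) (see \cite{DM}) is
\[
\int|\nabla u|^{2}-\int|\nabla\varphi|^{2}+6\int W(u)=3\int w^{2}u^{2}.
\]
Testing the second equation in (\ref{stat}) with $\varphi$ and with $u$ gives
\[
\int|\nabla\varphi|^{2}=\int(\omega-w)wu^{2},\qquad\int\nabla\varphi\cdot\nabla u=q\int wu^{3}.
\]
Since $|\nabla u|^{2}+2|\nabla\varphi|^{2}\geq2\sqrt{2}\,\nabla\varphi\cdot\nabla u$ and $0\leq w\leq\omega\leq m$, it follows that
\begin{align*}
6\int W(u)&=3\omega\int wu^{2}-\int\left(|\nabla u|^{2}+2|\nabla\varphi|^{2}\right)\\
&\leq\int wu^{2}\left(3\omega-2\sqrt{2}\,qu\right)\leq\int u^{2}\left(3m^{2}-2\sqrt{2}\,mqu\right)_{+}.
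\end{align*}
On the other hand, $6W(s)\geq s^{2}(3m^{2}-6\kappa s)_{+}$ by (W-i) and the definition of $\kappa$. If $2\sqrt{2}\,mq>6\kappa$, the last integrand is at most $6W(u)$, and it is strictly smaller where $u$ is small and positive. That set has positive measure, so we have a contradiction. By Lemma \ref{EL}, $\Sigma_{q}=\varnothing$.
\end{proof}

\begin{remark}
\label{rem}The condition $\kappa<\infty$ cannot be dropped. Suppose that $N(s)=-s^{r}$ near $0$, with $2<r<3$. Take $u=\lambda^{2}\zeta(\lambda x)$ and $\theta=mu$, where $0\leq\zeta\in C_{0}^{\infty}$, $\zeta\neq0$. By (\ref{bind}), $E_{q}-mH=C_{q}\lambda^{3}-\lambda^{2r-3}\int\zeta^{r}<0$ for small $\lambda$. So $e_{q}(\sigma)<m\sigma$ for some $\sigma$. By (H4) and Theorem \ref{abs}(a), $\Sigma_{q}\neq\varnothing$ for every $q$.
\end{remark}

\section{Appendix}

We verify the elementary fact used in Lemma \ref{half}, which is well known in the liquid drop literature.

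\begin{lemma}
Let $\lambda,\mu>0$ with $\lambda+\mu=1$. The right side of (\ref{ratio}) is at least $V_{\ast}$, with equality only if $\lambda=1/2$.
\end{lemma}

\begin{proof}
Put $x=\lambda^{1/3}$, $y=\mu^{1/3}$ and $b=x+y$. Then $1<b\leq2^{2/3}$, with equality only if $\lambda=1/2$. From $x^{3}+y^{3}=1$ we get $xy=(b^{3}-1)/(3b)$, and therefore
\[
x^{2}+y^{2}-1=\frac{(b-1)^{2}(b+2)}{3b},\qquad1-x^{5}-y^{5}=b\,(xy)^{2}-(x^{2}+y^{2}-1).
\]
Hence
\[
\frac{1-x^{5}-y^{5}}{x^{2}+y^{2}-1}=\frac{(b^{2}+b+1)^{2}}{3(b+2)}-1.
\]
This function of $b$ vanishes at $b=1$ and is strictly increasing for $b\geq1$. So the right side of (\ref{ratio}) is least exactly at $\lambda=1/2$, where it equals $5(2^{1/3}-1)/(1-2^{-2/3})=V_{\ast}$.
\end{proof}

\end{document}
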